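\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Stability of the centro-affine Poincar\'e inequality]{Centro-affine Poincar\'e inequality:\\ Stability for centered convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $C^{\infty}_+$ convex body with centroid at the origin, the constant in the centro-affine Poincar\'e inequality exceeds $n$ by at least a dimensional multiple of the squared distance from the body to the direct sums, and at most $n-1$ eigenvalues are close to $n$. The exponent and the count are both optimal.
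\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$. A convex body is centered if its centroid is the origin. For a centered $C^{\infty}_+$ convex body $K\subset\R^n$ with support function $h$ and surface area measure $S_K$, put
\[
X=\bar{\nabla}h+hx,\quad l=\frac{x}{h},\quad g=\frac{1}{h}\left(\bar{\nabla}^2h+h\bar{g}\right),\quad dV_K=h\,dS_K,
\]
where bars refer to the round metric of $\Sn$. The centro-affine Laplacian $\Delta$ is the operator on $L^2(V_K)$ with Dirichlet form $\int|\nabla F|_g^2\,dV_K$. By a theorem of Hilbert, the eigenvalues of $-\Delta$ are
\[
0=\lambda_0<\lambda_1=\cdots=\lambda_n=n-1<\lambda_{n+1}\leq\lambda_{n+2}\leq\cdots,
\]
and the first $n+1$ eigenfunctions are $1,l_1,\ldots,l_n$; see \cite{KM22,Mil25}.

A direct sum $P_1\oplus\cdots\oplus P_m$ is a Minkowski sum of convex bodies lying in complementary nonzero subspaces. We measure the distance to such bodies by the affine invariants
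\[
\delta_m(K)=\inf\left\{\frac{\Vol(K\triangle P)}{\Vol(K)}:\ P=P_1\oplus\cdots\oplus P_m\right\},\quad 2\leq m\leq n,
\]
and we set $\delta_{n+1}(K)=1$. Then $\delta_2\leq\cdots\leq\delta_{n+1}$. A convex body that is a limit of direct sums is itself a direct sum, so $\delta_2(K)>0$ whenever $\partial K$ is smooth.

\begin{theorem}\label{thm:main}
There is a constant $c_n>0$, depending only on $n$, with the following property. Let $K\subset\R^n$ be a centered $C^{\infty}_+$ convex body. If $F\in C^{\infty}(\Sn)$ is orthogonal to $1,l_1,\ldots,l_n$ in $L^2(V_K)$, then
\begin{equation}\label{eq:main}
\left(n+c_n\delta_2(K)^2\right)\int_{\Sn}F^2\,dV_K+c_n\min_{N}\int_{\Sn}\left(F-\ip{l}{NX}\right)^2dV_K\leq\int_{\Sn}|\nabla F|_g^2\,dV_K,
\end{equation}
where $N$ ranges over the $n\times n$ matrices. Moreover,
\begin{equation}\label{eq:eigen}
\lambda_{n+k}\geq n+c_n\delta_{k+1}(K)^2,\quad k=1,\ldots,n.
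\end{equation}
In particular, $\lambda_{2n}\geq n+c_n$. For each $1\leq k\leq n-1$ there are centered $C^{\infty}_+$ bodies with $\delta_{k+1}(K)$ arbitrarily small and $\lambda_{n+k}\leq n+C_n\delta_{k+1}(K)^2$.
\end{theorem}

Hu and Ivaki \cite[Thm. 1.1]{HI26} proved $n\int F^2\,dV_K<\int|\nabla F|_g^2\,dV_K$ for such $F\not\equiv0$ when $K$ is unconditional; for earlier cases see \cite{KM22,vH23,Iff26}. Since then, the log-Brunn--Minkowski conjecture of \cite{BLYZ12} has been proved for origin-symmetric bodies by OpenAI \cite{OAI26}, and for centered bodies, with its equality cases, by Liu, Sun and Xiong \cite{LSX26}. Differentiating the concavity theorem of \cite{LSX26} twice gives \eqref{eq:main} with $c_n=0$. Our contribution is the two remainder terms and the bounds \eqref{eq:eigen}. To our knowledge they are new even for unconditional bodies. We do not track how $c_n$ depends on $n$.

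The proof does not need a smooth boundary, and it leads to a quantitative form of the centered log-Minkowski inequality and of its equality statement \cite[Thm. 1.2]{LSX26}.

\begin{corollary}\label{cor:minkowski}
Let $K,L\subset\R^n$ be centered convex bodies. Write $K=K_1\oplus\cdots\oplus K_m$ with summands that do not split further, and let $\delta_*=\min_i\delta_2(K_i)>0$, where $\delta_2=1$ for a segment. Then
\[
\frac{1}{\Vol(K)}\int_{\Sn}\log\frac{h_L}{h_K}\,dV_K-\log\frac{\Vol(L)}{\Vol(K)}
\geq c_n\delta_*^2\inf_{a_i>0}\left(\frac{\Vol\left(L\triangle\bigoplus_ia_iK_i\right)}{\Vol(L)}\right)^2.
\]
\end{corollary}

For bodies sharing many hyperplane symmetries, stability of the log-Brunn--Minkowski inequality was obtained by B\"or\"oczky and De \cite{BD21}.

When $K=-K$, the functions $\ip{l}{NX}$ are even, so for odd $F$ the constant in \eqref{eq:main} is at least $n+c_n$. This has a consequence for the supercritical $L_p$-Minkowski problem.

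\begin{corollary}\label{cor:uniqueness}
Let $-n-1-c_n<p<-n$. The unit ball is the only origin-symmetric $C^{\infty}_+$ convex body in $\R^n$ whose Gauss curvature is $h^{1-p}$.
\end{corollary}

For unconditional bodies and $-n-1\leq p<-n$, this is \cite[Cor. 1.3]{HI26}. Without symmetry, see \cite{And03} for $n=2$ and $-7\leq p<-2$, and \cite{LL26,Raj26} for $p$ close to $-n$.

Let us outline the argument. As in \cite{OAI26,LSX26}, we approximate $K$ by smooth log-concave measures and attach to $F$ a matrix field $M$ and a vector field $Y$. The tensor calculation of \cite{OAI26} bounds $DM$ and $DY-M$ by the deficit, and \cite{LSX26} exploits this remainder to settle the case of equality. The bounds are taken in a Hessian metric that degenerates at $\partial K$, which is where $F$ is defined. Our main task is to control this degeneration uniformly in $K$ (Lemma \ref{lem:hessian}). Integration along rays then produces a constant matrix $N$ such that $F$ is close to $\ip{l}{NX}$ and most normals of $K$ are nearly eigenvectors of $N^T$ (Theorem \ref{thm:matrix}). Both errors are of the order of the square root of the deficit. Unless $N$ is nearly scalar, the normals must gather near complementary subspaces, and $K$ is close to a direct sum.

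\section{From the interior to the boundary}

The letters $c,C$ denote positive constants depending only on $n$. We write $D$ for the Euclidean derivative, $B$ for the unit ball, and $|N|$ for the operator norm. Repeated coordinate indices are summed.

Let $K$ be any convex body with the origin in its interior, $\rho$ its Minkowski functional, $K^{\circ}$ its polar, and $\nu$ its outer unit normal, defined almost everywhere on $\partial K$. On $\partial K$ put
\[
d\sigma=\ip{\nu}{y}\,d\mathcal{H}^{n-1}(y),\quad l=D\rho=\frac{\nu}{\ip{\nu}{y}},\quad \Pi=I-\nu\otimes\nu.
\]
We extend $l$ and $\Pi$ to be constant on rays. The Gauss map carries $\sigma$ to $V_K$, and Lebesgue measure is $r^{n-1}dr\,d\sigma(y)$ at the point $ry$. Following \cite{LSX26}, let
\[
\cP(K)=\min_{\xi\in\R^n}\log\int_Ke^{-\ip{\xi}{y}}\,dy,\quad \varrho_K(y)=e^{-\ip{\xi_K}{y}-\cP(K)},
\]
where $\xi_K$ is the unique minimizer. The probability measure $\varrho_K\,dy$ on $K$ has barycenter $0$, whence $\int\varrho_K\,d\sigma=n$. If $K$ is centered, then $\xi_K=0$ and $\cP(K)=\log\Vol(K)$.

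We call $K$ \emph{normalized} if $B\subset K\subset4nB$ and $|\xi_K|\leq1$. Every centered body has a linear image between $2B$ and $2nB$ \cite[Thm. 4.1]{KLS95}.

Let $d\mu=e^{-V}dy$ be a probability measure on $\R^n$ with barycenter $0$, where $V$ is smooth and $D^2V\geq aI$ for some $a>0$. We take three facts from \cite[Sec. 3.1, in particular Lem. 3.1 and 3.2]{LSX26}. They build on \cite{BB13,CK15,Kla14,Fat19}, and the even case is in \cite{OAI26}.
\begin{enumerate}
\item There is a smooth $\varphi$ with $0<D^2\varphi\leq(4/a)I$ such that $D\varphi$ is a diffeomorphism of $\R^n$ carrying $e^{-\varphi(z)}dz$ to $\mu$. Let $w$ be its Legendre transform, $G=D^2w$ and $\tau=G^{-1}$. Then $\tau$ is bounded and
\begin{equation}\label{eq:MA}
\log\det G=\ip{y}{Dw}-w-V.
\end{equation}
\item Let $\partial_i^*=V_i-\partial_i$ be the adjoint of $\partial_i$ in $L^2(\mu)$. Then $\partial_k^*\tau^{ik}=y_i$, so that
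\[
A:=\partial_i^*\tau^{ik}\partial_k=y_i\partial_i-\tau^{ik}\partial_i\partial_k.
\]
\item For $u\in C_c^{\infty}(\R^n)$ put
\[
M=\tau D^2u,\quad W=M\tau,\quad Y^i=\partial_k^*W^{ik},\quad U=\partial_i^*Y^i.
\]
Then $Y=\tau D(A-1)u$, and the functions $U$ form a dense subspace of the orthogonal complement of the affine functions in $L^2(\mu)$.
\end{enumerate}

We write $\|\cdot\|$ for the pointwise norm of a tensor in the metric $G$. Both $M$ and $DY$ are self-adjoint for $G$, the latter because $Y$ is a gradient in the variable $z$. With $\Omega_{ik}=\tau^{ac}\tau^{bd}w_{abi}w_{cdk}$, differentiation of \eqref{eq:MA} and of $\tau=G^{-1}$ gives, entry by entry,
\begin{equation}\label{eq:A}
Aw_i=V_i,\quad AG=D^2V-G-\Omega,\quad A\tau=\tau-\tau(D^2V+\Omega)\tau.
\end{equation}
The first lemma is the tensor calculation of \cite{OAI26}, also used in \cite{LSX26}. We derive it in the form needed here.

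\begin{lemma}\label{lem:tensor}
Let $\Xi=\tr(D^2V\,M\tau M^T)$ and $\mathcal{R}=\int(\|DY\|^2-\Xi)\,d\mu$. Then
\[
\int U^2\,d\mu=\mathcal{R}+\int\left(D^2V(Y,Y)+\Xi\right)d\mu,\quad
\mathcal{R}\geq\int\left(\|DY-M\|^2+\tfrac12\|DM\|^2\right)d\mu.
\]
\end{lemma}

\begin{proof}
The relation $\partial_k\partial_j^*=\partial_j^*\partial_k+V_{jk}$ gives the identity, and also
\[
\int\tr(DY\,M)\,d\mu=\int\left(\Xi+\partial_kW^{ij}\,\partial_jM^k_i\right)d\mu.
\]
The integrands are invariant under linear changes of variables, so at a given point we may compute with $G=I$. Put $T_{ijk}=u_{ijk}$, $S_{ijk}=w_{ija}u_{ak}$ and $b=S_{ijk}S_{ikj}$. Then $\partial_jM^k_i=T_{ijk}-S_{kji}$ and $\partial_kW^{ij}=T_{ijk}-S_{kij}-S_{kji}$. Hence
\[
\int\tr(DY\,M)\,d\mu=\int\left(\Xi+|T|^2-3\ip{T}{S}+|S|^2+b\right)d\mu.
\]
Next, pair the last equation in \eqref{eq:A} with $Z=D^2u\,\tau\,D^2u$ and integrate by parts. Since $\tau^{ik}\tr(\partial_iZ\,\partial_k\tau)=b-2\ip{T}{S}$, we get
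\[
\int\|M\|^2\,d\mu=\int\left(\Xi-2\ip{T}{S}+|S|^2+b\right)d\mu.
\]
Therefore
\[
\mathcal{R}=\int\left(\|DY-M\|^2+2|T|^2-4\ip{T}{S}+|S|^2+b\right)d\mu.
\]
The symmetrization $\bar S$ of $S$ satisfies $3|\bar S|^2=|S|^2+2b$. Thus the last four terms add up to $\frac12|T-S|^2+\frac32|T-\bar S|^2$, and $|T-S|=\|DM\|$.
\end{proof}

Let $f>0$ and $F$ be continuous functions on $\Sn$, and define
\begin{equation}\label{eq:wulff}
K_t=\left\{y:\ip{x}{y}\leq f(x)e^{tF(x)}\text{ for all }x\in\Sn\right\},\quad \Phi(t)=\cP(K_t).
\end{equation}
Fix a smooth $\psi$ with $\psi=0$ on $(-\infty,1]$, $\psi''>0$ on $(1,\infty)$ and $\psi''=1$ on $[2,\infty)$. For $j\in\mathbb{N}$ put
\[
q_x=\frac{e^{-tF(x)}}{f(x)}\,x,\quad s=\ip{q_x}{y},\quad V^{j,t}(y)=j\int_{\Sn}\psi(s)\,dx+\frac{|y|^2}{2j},
\]
\[
\Phi_j(t)=\min_{\xi\in\R^n}\log\int_{\R^n}e^{-V^{j,t}(y)-\ip{\xi}{y}}\,dy.
\]
With the minimizing $\xi$, the potential $V=V^{j,t}+\ip{\xi}{y}+\Phi_j(t)$ defines a measure $\mu_{j,t}$ of the kind considered above. If $t_j\to t$, then $\exp(-V^{j,t_j})\to\mathbf{1}_{K_t}$ almost everywhere, under a common Gaussian majorant. Hence the minimizers tend to $\xi_{K_t}$, $\Phi_j(t_j)\to\Phi(t)$, and the densities tend to $\varrho_{K_t}\mathbf{1}_{K_t}$.

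Write $v=-\partial_tV^{j,t}=j\int Fs\psi'(s)\,dx$, and let $v^{\perp}$ be its component orthogonal to the affine functions in $L^2(\mu_{j,t})$. The concavity of $\Phi$ in the next lemma is due to \cite{LSX26}.

\begin{lemma}\label{lem:deficit}
Let $\mu=\mu_{j,t}$, $u\in C_c^{\infty}(\R^n)$ and $\mathcal{E}=-\Phi_j''(t)+\int(U-v^{\perp})^2\,d\mu$. Then
\[
\int\left(\|DY-M\|^2+\tfrac12\|DM\|^2\right)d\mu\leq\mathcal{E},\quad
\int\|M\|^2\,d\mu\leq8\mathcal{E}+4n\max F^2.
\]
The functions $\Phi_j$ and $\Phi$ are concave.
\end{lemma}

\begin{proof}
The minimization in $\xi$ removes the linear part of $v$ from its variance, so
\[
\Phi_j''(t)=\int(v^{\perp})^2\,d\mu-j\iint F^2\left(s\psi'+s^2\psi''\right)dx\,d\mu.
\]
For fixed $q=q_x$, integration by parts gives
\[
\int s\psi'\,d\mu=\int\psi''\,\tau(q,q)\,d\mu,\quad
\int Us\psi'\,d\mu=\int\psi''\left(s\ip{q}{Y}+\tau(M^Tq,q)\right)d\mu.
\]
We have $\int Uv^{\perp}d\mu=\int Uv\,d\mu$ and $D^2V=j\int\psi''\,q_x\otimes q_x\,dx+I/j$. Inserting the identity of Lemma \ref{lem:tensor} and completing the squares,
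\begin{align*}
\mathcal{E}=\mathcal{R}&+j\iint\psi''\left(\left(\ip{q_x}{Y}-Fs\right)^2+\left|\tau^{1/2}(M^Tq_x-Fq_x)\right|^2\right)dx\,d\mu\\
&+\frac1j\int\left(|Y|^2+\tr(M\tau M^T)\right)d\mu.
\end{align*}
This gives the first estimate. Letting $U\to v^{\perp}$ shows that $\Phi_j''\leq0$. Since $\int\tr(D^2V\,\tau)\,d\mu=\int\ip{y}{DV}\,d\mu=n$, the same formula yields $\int\Xi\,d\mu\leq2\mathcal{E}+2n\max F^2$. The second estimate now follows from $\int\|DY\|^2d\mu=\mathcal{R}+\int\Xi\,d\mu$ and $\|M\|^2\leq2\|DY\|^2+2\|DY-M\|^2$.
\end{proof}

We turn to the behavior of $G$ near $\partial K$. Estimate \eqref{eq:upper} below is a refinement, near the boundary, of the type of Hessian bound proved by Klartag \cite{Kla14}.

\begin{lemma}\label{lem:hessian}
Suppose $K=K_0$ is normalized, $t_j\to0$ and $\mu=\mu_{j,t_j}$. Put $d=1-\rho$, and let $1/2<r_0<1$. For all sufficiently large $j$, we have $\tau\leq C(1+|y|)I$ on $\R^n$, and
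\begin{align}
\tau(q,q)&\leq4\left(1-\ip{q}{y}\right)&&\text{for }y\in r_0K,\ q\in K^{\circ},\label{eq:upper}\\
G&\leq Cd^{-5/4}I&&\text{on }r_0K,\label{eq:lower}\\
\int_{\partial K}\tr\left(\Pi G(ry)\right)d\sigma(y)&\leq C(1-r)^{-1/12}&&\text{for }1/2\leq r\leq r_0.\label{eq:tangential}
\end{align}
The threshold for $j$ may depend on all the data, but $C$ depends only on $n$.
\end{lemma}

\begin{proof}
On any compact subset of $\operatorname{int}K$, the term involving $\psi$ vanishes for large $j$. There
\begin{equation}\label{eq:inside}
|V|+|DV|\leq C,\quad D^2V\leq I.
\end{equation}
If $\rho(y)\geq1+\eta$ with $\eta>0$, then by uniform continuity $s\geq1+\eta/2$ for $x$ in a cap whose radius is independent of $y$ and of large $j$. So $D^2V\geq\Lambda_jI$ on $\{\rho\geq1+\eta\}$, where $\Lambda_j\to\infty$.

\emph{The bounds on $\tau$.} Let $0\neq q\in K^{\circ}$, so $|q|\leq1$, and now write $s=\ip{q}{y}$ and $m=\tau(q,q)$. The Cauchy--Schwarz inequality gives $\tau(Dm,Dm)\leq m\,\Omega(\tau q,\tau q)$ and $|\tau q|\geq m$. By \eqref{eq:A},
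\[
A\log m\leq1-\frac{D^2V(\tau q,\tau q)}{m}\leq1-\Lambda_jm\mathbf{1}_{\{s\geq1+\eta\}}.
\]
Take $\eta=(1-r_0)/2$ and $b=1+2\eta$. Let $\omega$ be a smooth, positive, nonincreasing function, equal to $b(b-s)$ for $s\leq1+\eta$ and constant for large $s$. Then $\zeta=\log(m/\omega(s))$ satisfies
\[
A\zeta\leq1-\frac{s\omega'}{\omega}+\left((\log\omega)''-\Lambda_j\mathbf{1}_{\{s\geq1+\eta\}}\right)m.
\]
For $s<1+\eta$ the right-hand side equals $b(1-e^{\zeta})/(b-s)$. For $s\geq1+\eta$ and $\zeta>0$ we have $m\geq\inf\omega>0$, so it is negative for large $j$, uniformly in $q$. Thus $A\zeta<0$ on $\{\zeta>0\}$. Testing with $\chi^2\zeta_+$, where $\chi\in C_c^{\infty}(\R^n)$, gives
\[
\int\chi^2\,\tau(D\zeta_+,D\zeta_+)\,d\mu\leq4\int\zeta_+^2\,\tau(D\chi,D\chi)\,d\mu.
\]
For fixed $j$, both $\tau$ and $\zeta_+$ are bounded. Letting $\chi\to1$ with $\sup|D\chi|\to0$, we see that $\zeta_+$ is constant. The constant is zero because $A\zeta<0$ on $\{\zeta>0\}$. Hence $m\leq\omega(s)$. This implies \eqref{eq:upper} and, as $K^{\circ}\supset B/(4n)$, the global bound.

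\emph{A bound on $Dw$.} Translate $\varphi$ so that $e^{-\varphi}dz$ has barycenter $0$; this leaves $G$ unchanged. Let $\Sigma$ be the covariance of this measure. An isotropic log-concave density is at most $Ce^{-c|z|}$. Its superlevel sets are convex, so by the coarea formula its gradient has $L^1$-norm at most $C$. For $e^{-\varphi}$ this reads $\int|\Sigma^{1/2}y|\,d\mu\leq C$, and \eqref{eq:inside} gives $|\Sigma|\leq C$. Consequently,
\[
\int|Dw|^{12n}\,d\mu=\int|z|^{12n}e^{-\varphi}\,dz\leq C.
\]
By monotonicity of $Dw$, we have $|Dw(y')|\geq|Dw(y)|/2$ if the angle between $y'-y$ and $Dw(y)$ is at most $\pi/3$. Integrating over such $y'$ with $|y'-y|\leq d(y)/2$, we obtain
\begin{equation}\label{eq:gradient}
|Dw|\leq Cd^{-1/12}
\end{equation}
on any compact subset of $\operatorname{int}K$, for large $j$.

The integrand in \eqref{eq:tangential} is nonnegative and is the tangential divergence of $y\mapsto Dw(ry)/r$. If $\partial K$ is smooth, its $\mathcal{H}^{n-1}$-integral is therefore at most $2\max_{r\partial K}|Dw|$ times the total mean curvature of $\partial K$, and the latter is at most $C$. This bound passes to general $K$ by approximation, with $w$ fixed. So \eqref{eq:gradient} proves \eqref{eq:tangential}.

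\emph{The bound on $G$.} Fix $y_0\in r_0K$, put $d_0=d(y_0)$, and let $\tilde w$ be $w$ minus its tangent affine function at $y_0$. Suppose $d(y)=d_0/2$. Choose $q\in K^{\circ}$ with $\ip{q}{y}=\rho(y)$, and put $a=1-\ip{q}{y_0}\geq d_0$. Then $\ip{q}{y-y_0}\geq a/2$. By \eqref{eq:upper}, used with a larger $r_0$, we have $\tau(q,q)\leq4a$ on the segment $[y_0,y]$. On this segment,
\[
G(y-y_0,y-y_0)\geq\frac{\ip{q}{y-y_0}^2}{\tau(q,q)}\geq\frac{d_0}{16},
\]
so $\tilde w(y)\geq d_0/32$. Let $\chi=d_0/32-\tilde w$. The convex set $\{\chi>0\}$ lies in $\{d>d_0/2\}$, and on it $|D\tilde w|\leq\beta:=Cd_0^{-1/12}$, with $\beta\geq1$.

We now use Pogorelov's computation; compare \cite[Sec. 17.6]{GT01}. Maximize
\[
\Theta=\log\chi+\log G(e,e)+\frac{|D\tilde w|^2}{2\beta^2}
\]
over $\{\chi>0\}$ and unit vectors $e$. At the maximum we may assume that $G$ is diagonal, with entries $\gamma_1\geq\cdots\geq\gamma_n$, and that $e$ is the first basis vector. We claim that $\chi\gamma_1\leq C\beta^3$ there, and we may suppose $\gamma_1\geq1$. By \eqref{eq:A} and \eqref{eq:inside},
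\[
|A\chi|\leq C\beta,\quad -Aw_{11}\geq\Omega_{11}\geq\frac{w_{111}^2}{\gamma_1^2}+2\sum_{i\geq2}\frac{w_{11i}^2}{\gamma_1\gamma_i},\quad -\tfrac12A|D\tilde w|^2\geq\gamma_1-C\beta.
\]
Hence
\[
0\geq-A\Theta\geq-\frac{C\beta}{\chi}-\sum_{i\geq1}\frac{\tilde w_i^2}{\gamma_i\chi^2}+\sum_{i\geq2}\frac{w_{11i}^2}{\gamma_1^2\gamma_i}+\frac{\gamma_1-C\beta}{\beta^2}.
\]
The condition $D\Theta=0$ says $w_{11i}/\gamma_1=\tilde w_i(1/\chi-\gamma_i/\beta^2)$ for each $i$. So the two sums together are at least $-\beta^2/(\gamma_1\chi^2)-2/\chi$. Multiplying by $\beta^2\chi$ gives $\chi\gamma_1\leq C\beta^3+\beta^4/(\chi\gamma_1)$, which proves the claim. Comparing with the value of $\Theta$ at $y_0$, we get $d_0|G(y_0)|\leq C\beta^3$. This is \eqref{eq:lower}.
\end{proof}

\begin{theorem}\label{thm:matrix}
In \eqref{eq:wulff}, suppose that $K=K_0$ is normalized and that $\Phi$ has a second-order Taylor expansion at $0$. For every $\eps>\sqrt{-\Phi''(0)}$ there is a matrix $N$ such that
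\[
\int_{\partial K}\left(F(\nu)-\ip{l}{Ny}\right)^2d\sigma\leq C\eps^2,\quad
\int_{\partial K}|\Pi N^T\nu|\,d\sigma\leq C\eps.
\]
\end{theorem}

\begin{proof}
The symmetric second difference quotients of $\Phi_j$ at $0$ converge to those of $\Phi$, and each is a value of $\Phi_j''$. A diagonal choice gives $t_j\to0$ with $\Phi_j''(t_j)\to\Phi''(0)$. Let $\mu=\mu_{j,t_j}$ and choose $u$ with $\int(U-v^{\perp})^2d\mu\leq1/j$. We mostly suppress the index $j$. Constants $C'$ may depend on the data and on a test function, but not on $j$ or on the parameters $r_0,r,\eta$ below. These parameters are always fixed before $j\to\infty$. For large $j$, Lemma \ref{lem:deficit} gives
\begin{equation}\label{eq:energy}
\int E^2\,d\mu\leq C\eps^2,\quad\int\|M\|^2\,d\mu\leq C',\quad\text{where }E=\|DY-M\|+\|DM\|.
\end{equation}

\emph{Integration along rays.} For a field $Z$, let $[Z]_r$ be the $L^2(\sigma)$-norm of $y\mapsto|Z(ry)|$. Then $\int_{1/2}^{r_0}[E]_r^2\,dr\leq C\eps^2$. Let $N_j$ be the mean of $M$ over $K/2$, let $b_j$ be the mean of $Y-N_jy$ over $K/2$, and put $Z=Y-N_jy-b_j$. By Lemma \ref{lem:hessian}, $cI\leq G\leq CI$ on $K/2$. The Euclidean Poincar\'e and trace inequalities on $K/2$ therefore give
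\[
\int_{K/2}|Z|^2\,dy+[M-N_j]_{1/2}^2+[Z]_{1/2}^2\leq C\eps^2.
\]
Also $|N_j|\leq C'$, and along a subsequence $N_j\to N$.

For vectors $q,a,a'$, the definition of $E$ gives
\begin{equation}\label{eq:pointwise}
\begin{aligned}
\ip{q}{(\partial_aM)a'}^2&\leq E^2\,\tau(q,q)\,G(a,a)\,G(a',a'),\\
\ip{q}{(DY-M)a}^2&\leq E^2\,\tau(q,q)\,G(a,a).
\end{aligned}
\end{equation}
At $ry$, with $y\in\partial K$ and $1/2\leq r\leq r_0$, we have $d=1-r$, $|\tau|\leq C$, $\tau(l,l)\leq4d$ and $|G|\leq Cd^{-5/4}$. Hence
\begin{align*}
|\partial_rM|&\leq Cd^{-5/4}E,&|\partial_rZ|&\leq C|M-N_j|+Cd^{-5/8}E,\\
|\partial_rM^Tl|&\leq Cd^{-3/4}E,&|\partial_r\ip{l}{Z}|&\leq C|(M-N_j)^Tl|+Cd^{-1/8}E.
\end{align*}
Since $\|M\|^2=\tr(M^2)$, we also have $\big|\partial_r\|M\|\big|\leq\|\partial_rM\|\leq Cd^{-5/8}E$. Integrate from $1/2$ to $r$ and use the Minkowski and Cauchy--Schwarz inequalities. First,
\[
[M-N_j]_r\leq C\eps d^{-3/4},\quad[(M-N_j)^Tl]_r\leq C\eps d^{-1/4}.
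\]
These bounds are integrable up to $r=1$, and we obtain
\begin{equation}\label{eq:rays}
[Z]_r\leq C\eps d^{-1/8},\quad[\ip{l}{Z}]_r\leq C\eps,\quad[\,\|M\|\,]_r\leq C'd^{-1/8}.
\end{equation}

\emph{The tangential estimate.} Summing over an orthonormal basis of $\nu^{\perp}$, as in \eqref{eq:pointwise},
\[
|\partial_r\Pi M^Tl|^2\leq CE^2d^{-1/4}\tr(\Pi G),\quad|\Pi M^Tl|^2\leq C\|M\|^2\,d\,\tr(\Pi G).
\]
With \eqref{eq:tangential} and \eqref{eq:rays}, this yields
\begin{align*}
\int_{\partial K}|\Pi N_j^Tl|\,d\sigma
&\leq C[M-N_j]_{1/2}+C\int_{1/2}^{r_0}[E]_r(1-r)^{-1/6}\,dr+C[\,\|M\|\,]_{r_0}(1-r_0)^{11/24}\\
&\leq C\eps+C'(1-r_0)^{1/3}.
\end{align*}
Let $j\to\infty$ and then $r_0\to1$. Since $|l|\geq1/(4n)$, the second assertion follows.

\emph{The constant term.} For small $\eta>0$ let $\chi=\min\{1,(d/\eta-1)_+\}$. Then $D\chi=-l/\eta$ on $\{\eta<d<2\eta\}$, and $D\chi=0$ elsewhere. In this layer $|Wl|\leq C\|M\|d^{1/2}$, so \eqref{eq:rays} gives
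\begin{equation}\label{eq:layer}
\int|WD\chi|\,d\mu\leq C'\eta^{3/8}.
\end{equation}
As $\int\chi Y\,d\mu=\int WD\chi\,d\mu$, we have
\[
b_j\int\chi\,d\mu=\int WD\chi\,d\mu-\int\chi Z\,d\mu-N_j\int\chi y\,d\mu.
\]
The middle term is at most $C\eps$ in norm. The limit of the last term is at most $C'\eta$, because $\varrho_K\,dy$ has barycenter $0$. Taking $\eta$ small shows that $|b_j|\leq C\eps$ for large $j$. Thus
\begin{equation}\label{eq:normal}
[\ip{l}{Z+b_j}]_r\leq C\eps,\quad 1/2\leq r\leq r_0.
\end{equation}

\emph{The boundary values.} Consider the nonnegative measures $d\pi_j=js\psi'(s)\,dx\,d\mu(y)$ on $\Sn\times\R^n$, with $s=\ip{q_x}{y}$. Their second marginals are $(\ip{y}{DV-\xi}-|y|^2/j)\,d\mu$. If $\zeta$ is a polynomial or belongs to $C_c^{\infty}(\R^n)$, integration by parts gives
\[
\int\zeta(y)\,d\pi_j\to\int_K\diver(\zeta\varrho_Ky)\,dy=\int_{\partial K}\zeta\varrho_K\,d\sigma.
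\]
In particular, the masses and second moments of $\pi_j$ are bounded. Any weak limit has second marginal $\varrho_K\sigma$ and is supported in $\{\ip{x}{y}\geq f(x)\}$. For $y\in\partial K$ this condition makes $x$ an outer normal at $y$, so $x=\nu(y)$ almost everywhere. It follows that $v\,d\mu\to F(\nu)\varrho_K\,d\sigma$ weakly. The affine functions $v-v^{\perp}$ have bounded coefficients, since the covariance of $\mu$ has a nondegenerate limit. Therefore, for $\zeta\in C_c^{\infty}(\R^n)$,
\[
\limsup_{j\to\infty}\left|\int(1-\chi)\zeta U\,d\mu-\int_{\partial K}\zeta F(\nu)\varrho_K\,d\sigma\right|\leq C'\eta.
\]
On the other hand, two integrations by parts give
\[
\int(1-\chi)\zeta U\,d\mu=\frac1\eta\int_{\{\eta<d<2\eta\}}\zeta\ip{l}{Y}\,d\mu+\int\left((1-\chi)\tr(WD^2\zeta)-W(D\chi,D\zeta)\right)d\mu.
\]
By \eqref{eq:energy}, \eqref{eq:layer} and the global bound on $\tau$, the last integral is at most $C'\eta^{3/8}$ in absolute value for large $j$. In the integral over the layer, write $Y=N_jy+(Z+b_j)$ and use \eqref{eq:normal}. Letting $j\to\infty$ and then $\eta\to0$, we find
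\[
\left|\int_{\partial K}\zeta\left(F(\nu)-\ip{l}{Ny}\right)\varrho_K\,d\sigma\right|\leq C\eps\left(\int_{\partial K}\zeta^2\,d\sigma\right)^{1/2}.
\]
Such $\zeta$ are dense in $L^2(\sigma)$, and $\varrho_K\geq c$ on $K$. The first assertion follows.
\end{proof}

The next two lemmas pass from the normals of $K$ to its shape.

\begin{lemma}\label{lem:split}
Let $K$ be normalized, and let $\R^n=H_1\oplus\cdots\oplus H_m$, $m\geq2$, be a decomposition into nonzero subspaces whose projections have norm at most $C$. Then
\[
\delta_m(K)\leq C\int_{\partial K}\dist\Big(\nu,\bigcup_iH_i\Big)\,d\sigma.
\]
\end{lemma}

\begin{proof}
After a linear map of bounded distortion, the $H_i$ are orthogonal and $B\subset K\subset RB$ with $R\leq C$. Let $P_i$ be the projection onto $H_i$, and put $\theta(y)=\dist(D\rho(y),\bigcup_iH_i)$. The body $P=\bigoplus_i(K\cap H_i)$ has Minkowski functional $\rho_P(y)=\max_i\rho(P_iy)$. Both $\rho$ and $\rho_P$ are comparable to $|y|$. In polar coordinates, it thus suffices to show that
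\begin{equation}\label{eq:gauges}
\int_B|\rho-\rho_P|\,dy\leq C\int_B\theta\,dy.
\end{equation}
If $H_i$ is the subspace nearest to $l=D\rho(y)$, then
\[
\rho(y)=\ip{l}{P_iy}+\ip{l-P_il}{y}\leq\rho_P(y)+\theta(y)|y|.
\]

For the opposite bound, fix $i$ and put $\gamma(y')=\max_{q\in\partial\rho(y')}|q-P_iq|$ for $y'\in H_i$. Convexity gives $\rho(P_iy)\leq\rho(y)+\gamma(P_iy)|y|$. Let $1/4\leq|y'|\leq1/2$, let $y''\in H_i^{\perp}$ with $|y''|\leq1/(8R)$, and suppose $l=D\rho(y'+y'')$ exists. Since $|l|\leq1$, we have $\ip{l}{y'}=\rho(y'+y'')-\ip{l}{y''}\geq1/(8R)$. Hence $l$ is at distance at least $1/(4R)$ from each of the other subspaces, and $|l-P_il|\leq4R\,\theta(y'+y'')$. For $q\in\partial\rho(y')$, monotonicity gives
\[
\ip{q}{y''}\leq\ip{l}{y''}\leq\theta(y'+y'').
\]
Integrating the positive part in $y''$, we get $\gamma(y')\leq C\int\theta(y'+y'')\,dy''$ for almost every such $y'$. As $\gamma$ is constant on rays, $\int_B\gamma(P_iy)\,dy\leq C\int_B\theta\,dy$. This proves \eqref{eq:gauges}.
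\end{proof}

\begin{lemma}\label{lem:cluster}
Let $K$ be normalized, $1\leq k\leq n$ and $\eps>0$. Suppose the matrices $N_1,\ldots,N_k$ satisfy
\[
\int_{\partial K}|\Pi N_a^T\nu|\,d\sigma\leq\eps,\quad\Big|\sum_{a=1}^kb_aN_a-b_0I\Big|\geq|b|\quad\text{for all }b\in\R^k,\ b_0\in\R.
\]
Then $\delta_{k+1}(K)\leq C\eps$.
\end{lemma}

\begin{proof}
Since $\delta_{k+1}\leq1$, we may assume that $\eps$ is small. For a unit vector $x$, put
\[
z(x)=\left(\ip{N_a^Tx}{x}\right)_{a=1}^k\in\R^k,\quad\theta(x)=\sum_a|N_a^Tx-z_a(x)x|.
\]
For every unit vector $e$, Cauchy's projection formula gives $\int|\ip{\nu}{e}|\,d\sigma\geq c$, so $|\ip{\nu}{e}|\geq c$ on a set of measure at least $c$. By Markov's inequality, we can successively choose normals $x^1,\ldots,x^n$ with $\theta(x^i)\leq C\eps$, each at distance at least $c$ from the span of its predecessors. Put $z^i=z(x^i)$ and define $\hat N_a$ by $\hat N_ax^i=z_a^ix^i$ for each $i$. Then $|\hat N_a-N_a^T|\leq C\eps$. The second hypothesis now gives $c_1=c_1(n)>0$ such that
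\begin{equation}\label{eq:spread}
\max_{i,i'}\ip{b}{z^i-z^{i'}}\geq c_1\quad\text{for every unit }b\in\R^k.
\end{equation}

Join $i$ and $i'$ by an edge when $|z^i-z^{i'}|<c_1/n$. This graph has $m\geq k+1$ components. Otherwise, pick one $z^i$ from each component; a unit vector $b$ orthogonal to their differences would violate \eqref{eq:spread}. When $k=n$ this is a contradiction, so $\eps$ cannot be small, which is the assertion.

When $k<n$, let $H_1,\ldots,H_m$ be the spans of the $x^i$ over the components. For a unit vector $x=\sum_it_ix^i$ and each $i$,
\[
|t_i|\,|z^i-z(x)|\leq C\sum_a|\hat N_ax-z_a(x)x|\leq C(\theta(x)+\eps).
\]
The indices with $|z^i-z(x)|<c_1/(2n)$ lie in a single component. Hence $\dist(x,\bigcup_iH_i)\leq C(\theta(x)+\eps)$, and Lemma \ref{lem:split} gives $\delta_{k+1}(K)\leq\delta_m(K)\leq C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is invariant under linear maps, so we assume $2B\subset K\subset2nB$. Let $\|\cdot\|_2$ be the norm of $L^2(V_K)$ and $Q(F)=\int(|\nabla F|_g^2-nF^2)\,dV_K$. Given $F$ as in the theorem, put
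\[
\tilde F=F+\ip{l}{e},\quad e=-\frac{1}{\Vol(K)}\int_{\Sn}FX\,dV_K.
\]
The divergence theorem gives $\int X_il_k\,dV_K=\Vol(K)\delta_{ik}$. Hence $\int\tilde F\,dV_K=0$ and $\int\tilde FX\,dV_K=0$. For small $|t|$, $he^{t\tilde F}$ is the support function of a $C^{\infty}_+$ body $K_t$, and the volume and centroid of $K_t$ are stationary at $t=0$. Thus $\xi_{K_t}=O(t^2)$, and the second variation formula for the volume yields
\[
-\Vol(K)\,\Phi''(0)=-\left.\frac{d^2}{dt^2}\right|_{t=0}\Vol(K_t)=Q(\tilde F)=Q(F)-\|\ip{l}{e}\|_2^2.
\]
The left-hand side is nonnegative, so $\|F-\tilde F\|_2^2\leq Q(F)$ and $-\Phi''(0)\leq CQ(F)$. By Theorem \ref{thm:matrix}, for every $\eps>\sqrt{Q(F)}$ there is $N$ with
\begin{equation}\label{eq:N}
\|F-\ip{l}{NX}\|_2\leq C\eps,\quad\int_{\partial K}|\Pi N^T\nu|\,d\sigma\leq C\eps.
\end{equation}
In particular, $\min_N\|F-\ip{l}{NX}\|_2^2\leq CQ(F)$.

Now let $F_1,\ldots,F_k$, $k\leq n$, be smooth, orthonormal, and orthogonal to $1,l_1,\ldots,l_n$, with $Q(F_a)<\eps^2$. Choose $N_a$ as in \eqref{eq:N}. Since $\ip{l}{X}=1$,
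\[
C\Big|\sum_ab_aN_a-b_0I\Big|\geq\Big\|\sum_ab_aF_a-b_0\Big\|_2-C\eps|b|\geq(1-C\eps)|b|.
\]
Either $C\eps\geq1/2$, or Lemma \ref{lem:cluster} applies to the matrices $2CN_a$. In both cases $\delta_{k+1}(K)\leq C\eps$. For $k=1$ this gives $\delta_2(K)^2\|F\|_2^2\leq CQ(F)$, which completes \eqref{eq:main}. Taking eigenfunctions for $\lambda_{n+1},\ldots,\lambda_{n+k}$ gives \eqref{eq:eigen}.

It remains to construct the examples. Let $1\leq k\leq n-1$. For small $|\eps|$ and $a=1,2$, consider the truncated cones
\[
Z_{\eps}^a=\left\{(y',s)\in\R^{n-k}\times\R:\ |s|\leq a,\ |y'|\leq1+\eps s\right\},
\]
and let $K^{\eps}$ be the centered translate of $Z_{\eps}^1\times[-1,1]^{k-1}$. Let $\mathcal{T}_{\eps}$ be spanned by the linear functions and the support functions of $K^{\eps}$, of $Z_{\eps}^2$, and of the last $k-1$ coordinate segments. Its dimension is $n+k+1$. For a $C^{\infty}_+$ body $K$ and $\phi=hF$,
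\[
\|F\|_2^2=\int_{\Sn}\frac{\phi^2}{h}\,dS_K,\quad
\int_{\Sn}|\nabla F|_g^2\,dV_K=(n-1)\left(\|F\|_2^2-nV(\phi,\phi,K,\ldots,K)\right),
\]
where $V$ is the mixed volume. On $\mathcal{T}_{\eps}$ these two quadratic forms extend continuously to all centered bodies $K$. At $K=K^{\eps}$ their matrices are smooth in $\eps$ near $0$, because the Minkowski combinations involved are again truncated cones of slope $\eps$ times boxes.

Let $\kappa_0(\eps)\leq\cdots\leq\kappa_{n+k}(\eps)$ be the eigenvalues of the second form relative to the first at $K^{\eps}$. For $\eps=0$, the test functions correspond to translations and to dilations of the $k+1$ summands of $K^0$. The eigenvalues are then $0$, $n-1$ with multiplicity $n$, and $n$ with multiplicity $k$. Smooth approximation, the min-max principle and \eqref{eq:eigen} give $\kappa_i(\eps)\geq\kappa_i(0)$ for all $i$. The sum $\sum_i\kappa_i(\eps)$ is smooth and minimal at $0$, so $\kappa_{n+k}(\eps)\leq n+C\eps^2$. By min-max again, for $\eps\neq0$ every centered $C^{\infty}_+$ body close enough to $K^{\eps}$ has $\lambda_{n+k}\leq n+2C\eps^2$.

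Since $\delta_{k+1}$ is continuous and vanishes at $K^0$, we only need $\delta_{k+1}(K^{\eps})\geq c|\eps|$. Suppose that $\Vol(K^{\eps}\triangle P^{\eps})=o(|\eps|)$ along a sequence $\eps\to0$, where $P^{\eps}$ has $k+1$ summands. Along a subsequence these converge to $k+1$ direct summands of $K^0$, which must be the ball and the $k$ segments. So one summand of $P^{\eps}$ is a segment tending to $[-1,1]$ on the $s$-axis, and the sum of the others tends to $K^0\cap\{s=0\}$. The sections of $P^{\eps}$ at heights $|s|\leq1/2$ are therefore translates of each other. Those of $K^{\eps}$ have volume proportional to $1+(n-k)\eps s+O(\eps^2)$. Hence $\Vol(K^{\eps}\triangle P^{\eps})\geq c|\eps|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minkowski}]
For $K$ centered and any convex body $L$ with $0\in\operatorname{int}L$, let
\[
\cD(K,L)=\frac{1}{\Vol(K)}\int_{\Sn}\log\frac{h_L}{h_K}\,dV_K-\cP(L)+\cP(K).
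\]
This is unchanged when either body is dilated. We first show, in every dimension $n\geq1$, that $\cD=\cD(K,L)\geq0$ and
\begin{equation}\label{eq:claim}
\cP(L)=\cP(K),\quad\sqrt{\cD}\leq c\,\delta_2(K)\neq0\quad\Longrightarrow\quad\frac{\Vol(L\setminus K)}{\Vol(K)}\leq\frac{C\sqrt{\cD}}{\delta_2(K)}.
\end{equation}
For both statements we may assume $\cP(L)=\cP(K)$.

If $n=1$, take $K=[-1,1]$ and $L=a[b-1,b+1]$. Then $\log a=J(b)$, where $J$ is the Legendre transform of $\log(\sinh\xi/\xi)$, and $\cD=J(b)+\frac12\log(1-b^2)$. The inequality $\xi\coth\xi\leq\sqrt{1+\xi^2}$ gives $J'(b)\geq2b/(1-b^2)$ for $b\geq0$, so $J(b)\geq-\log(1-b^2)$. Hence $b^2\leq\log a\leq2\cD$, which suffices.

Let $n\geq2$ and $2B\subset K\subset2nB$. Use \eqref{eq:wulff} with $f=h_K$ and $F=\log(h_L/h_K)$, so that $\Phi(0)=\Phi(1)$. At a point $y\in\partial K_t$ with a unique normal, the Minkowski functional of $K_{t+s}$ has $s$-derivative $-F(\nu)$ at $s=0$. That of $e^{sN}K_t$ has derivative $-\ip{l}{Ny}$. By polar coordinates and dominated convergence, for every matrix $N$,
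\begin{equation}\label{eq:speed}
\Vol\left(K_{t+s}\triangle e^{sN}K_t\right)=|s|\int_{\partial K_t}\left|F(\nu)-\ip{l}{Ny}\right|d\sigma+o(s).
\end{equation}
The same differentiation, with $\xi$ frozen at $\xi_{K_t}$, shows that $\int_{\partial K_t}F(\nu)\varrho_{K_t}\,d\sigma$ is a supergradient of the concave function $\Phi$ at $t$. At $t=0$ it equals $\cD$. Consequently $\cD\geq0$, and
\[
|\Phi'|\leq\cD\quad\text{a.e. on }[0,1/2],\qquad\int_0^{1/2}\sqrt{-\Phi''}\,dt\leq\sqrt{\cD}.
\]

The functions $\alpha(t)=\Vol(K_t\triangle K)$ and $\delta(t)=\delta_2(K_t)$ are Lipschitz on $[0,1]$. There is $c_0=c_0(n)>0$ such that $K_t$ is normalized whenever $\alpha(t)\leq c_0$, since $K_t$ is then close to $K$ in the Hausdorff metric and nearly centered. Let $[0,t_*]\subset[0,1/2]$ be the largest interval on which $\alpha\leq c_0$. For almost every $t<t_*$ and every $\eps>\sqrt{-\Phi''(t)}$, Theorem \ref{thm:matrix} gives a matrix $N$ for $K_t$. Since $\delta_2$ is affine invariant, \eqref{eq:speed} yields $|\delta'(t)|\leq C\eps$. If the constant $c$ in \eqref{eq:claim} is small, it follows that $\delta(t)\geq\delta(0)/2$ on $[0,t_*]$.

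Lemma \ref{lem:cluster} with $k=1$ gives $b_0\in\R$ with $\delta(t)|N-b_0I|\leq C\eps$. Thus $\int|F(\nu)-b_0|\,d\sigma\leq C\eps/\delta(0)$. From $|\int F(\nu)\varrho_{K_t}\,d\sigma|=|\Phi'(t)|\leq\cD$ we get $|b_0|\leq\cD+C\eps/\delta(0)$. By \eqref{eq:speed} with the zero matrix,
\[
|\alpha'(t)|\leq C\cD+\frac{C\sqrt{-\Phi''(t)}}{\delta(0)}.
\]
So $\alpha(t_*)\leq C\sqrt{\cD}/\delta(0)<c_0$, and hence $t_*=1/2$. The radial functions satisfy $r_L\leq r_{K_{1/2}}^2/r_K$, and the two on the right take values in $[1,4n]$. Therefore $\Vol(L\setminus K)\leq C\alpha(1/2)$, which proves \eqref{eq:claim}.

Now let $K,L$ be as in the corollary, whose left-hand side is $\cD=\cD(K,L)$. The infimum there is at most $1$, so we may assume $\sqrt{\cD}\leq c\delta_*$. After a linear map, the spans of the $K_i$ are orthogonal, and each $K_i$ is centered. Let $L_i$ be the projections of $L$ onto these spans, and choose $a_i$ with $\cP(a_iK_i)=\cP(L_i)$. Put $P=\bigoplus_ia_iK_i$. Since $V_K/\Vol(K)=\sum_iV_{K_i}/\Vol(K_i)$,
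\[
\cD=\sum_i\cD(a_iK_i,L_i)+\log\frac{\Vol(P)}{\Vol(L)}.
\]
All terms are nonnegative; for the last one, $L\subset\bigoplus_iL_i$ gives $\cP(L)\leq\sum_i\cP(L_i)$. Applying \eqref{eq:claim} to each summand, we obtain $\Vol(L\setminus P)\leq C\delta_*^{-1}\sqrt{\cD}\,\Vol(P)$. Together with $\Vol(L)\leq\Vol(P)\leq e^{\cD}\Vol(L)$, this gives $\Vol(L\triangle P)\leq C\delta_*^{-1}\sqrt{\cD}\,\Vol(L)$. The corollary follows after decreasing $c_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniqueness}]
We run the argument of \cite[Cor. 1.3]{HI26}, which goes back to \cite{IM23}, with the improved constant. The equation says $dV_K=h^p\,dx$. For a traceless matrix $N$, the divergence theorem in $K$ and integration by parts on $\Sn$ give
\[
0=\int_{\Sn}\ip{l}{NX}\,dV_K=\frac{n+p}{p}\int_{\Sn}\ip{x}{Nx}\,dV_K.
\]
Hence $\int hx_il_k\,dV_K=\Vol(K)\delta_{ik}=\int X_il_k\,dV_K$. So $X_i$ and $hx_i$ have the same orthogonal projection $\hat X_i$ onto the span of $l_1,\ldots,l_n$, and
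\[
a:=\sum_i\|\hat X_i\|_2^2\leq\int_{\Sn}h^2\,dV_K.
\]
The functions $F_i=X_i-\hat X_i$ are odd, and thus orthogonal to $1$ and to every $\ip{l}{NX}$. Sum \eqref{eq:main} over $F=F_i$, using $\sum_i|\nabla X_i|_g^2=h(\bar{\Delta}h+(n-1)h)$:
\[
(n+c_n)\left(\int_{\Sn}|X|^2\,dV_K-a\right)\leq\int_{\Sn}h\left(\bar{\Delta}h+(n-1)h\right)dV_K-(n-1)a.
\]
Inserting $|X|^2=h^2+|\bar{\nabla}h|^2$ and the bound on $a$, and integrating by parts, we arrive at
\[
(n+1+c_n+p)\int_{\Sn}h^p|\bar{\nabla}h|^2\,dx\leq0.
\]
The first factor is positive, so $h$ is constant, and the equation forces $h=1$.
\end{proof}

\end{document}
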